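\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ORC}{\mathsf{2D\text{-}ORC}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{The Optimal Success Probability of Amortized Dynamic Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how likely a dynamic data structure for 2D weighted orthogonal range counting ($\ORC$) is to succeed when it is allowed too few cell probes. Consider $n$ operations, of which $U\le n/\log n$ are updates, and words of $\Theta(\log n)$ bits. With $t$ probes per operation on average, the best success probability of a public-coin data structure is $n^{-3U}(n/U)^{\Theta(U\sqrt t)}$. This holds for every $t$ from a constant up to the deterministic complexity $\Theta((\log n/\log(n/U))^2)$.

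Any data structure that is asymptotically faster than the deterministic one therefore succeeds with probability at most $n^{-(3-o(1))U}$, which is essentially the chance of guessing every update. The previous bound, due to Weinstein and Yu, was $2^{-U/\mathrm{poly}\log n}$. We also obtain the tight dependence on the number of wrong answers allowed, and a tight trade-off between time and advice about future operations.

The proof turns a fast data structure into an online predictor of its own updates. The main tool is a local form of cell sampling, which recovers the weight of a single point from four queries around it.
\end{abstract}

\section{Introduction}

The cell-probe model \cite{Yao81} charges a data structure only for its memory accesses, so a lower bound in this model applies to every implementation. Larsen \cite{Lar12} proved the first dynamic lower bound of order $(\log n/\log\log n)^2$ for words of $\Theta(\log n)$ bits. His problem was two-dimensional \emph{weighted orthogonal range counting} ($\ORC$), which has two operations, with $r,c,\omega\in[n]$:
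\begin{itemize}
\item \texttt{update}$(r,c,\omega)$ adds a point of weight $\omega$ in row $r$ and column $c$;
\item \texttt{query}$(r,c)$ returns the total weight of the points in $[r]\times[c]$.
\end{itemize}

Weinstein and Yu \cite{WY16} proved an amortized version of this bound and showed that it is a threshold. Suppose that $U=n/\log^\kappa n$ of the $n$ operations are updates, where $1\le\kappa=o(\log n/\log\log n)$. Then $O(n(\log n/\kappa\log\log n)^2)$ probes suffice deterministically. With asymptotically fewer probes, they showed, all queries are answered correctly with probability at most $2^{-U/\log^{O(1)}n}$.

That exponent is far less than one bit per update. An update has $3\log n$ bits, and guessing all the updates succeeds with probability $n^{-3U}$. Weinstein and Yu singled out this second quantity: they showed that a bound of $n^{-3U}$ would imply a new lower bound for static three-dimensional range counting, and that no fixed input distribution can give less. Our main result locates the success probability for every running time.

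\begin{theorem}[Success probability of $\ORC$]\label{thm:main}
There is an absolute constant $C$ such that the following holds for all large $n$. Let $1\le U\le n/\log n$, $w\ge\log n$, $t\ge1$ and $\eps\ge0$, and put $\lambda=\lceil\log(wn/U)\rceil$. For every randomized data structure $D$ for $\ORC$ with word size $w$, there is a sequence of $U$ updates and $n-U$ queries on which the probability that
\begin{itemize}
\item $D$ makes at most $tn$ probes in total, and
\item $D$ answers at most $\eps n$ queries wrongly
\end{itemize}
is at most
\[
\left(\frac{2^{C(\lambda\sqrt t+\eps\log n)}}{n^3}\right)^{U}.
\]
This holds even if $D$ can read its random bits for free.
\end{theorem}

In the setting of \cite{WY16} we have $\lambda=\Theta(\kappa\log\log n)$. Throughout their range of $\kappa$, and under the same hypothesis on the number of probes, Theorem~\ref{thm:main} replaces
\[
2^{-n/\log^{\kappa+O(1)}n}\qquad\text{by}\qquad 2^{-(3-o(1))\,n/\log^{\kappa-1}n}=n^{-(3-o(1))U}.
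\]
The constant $3$ is optimal, and so are both lower-order terms, up to the value of $C$.

\begin{proposition}[Matching data structures]\label{prop:upper}
Let $4\log n\le w=O(\log n)$. There is a constant $C'$ such that the following holds for all large $n$, all $U\le n/\log n$, $t\ge C'$ and $0\le\eps\le1$. Some public-coin data structure meets the two conditions of Theorem~\ref{thm:main}, on every sequence of $U$ updates and $n-U$ queries, with probability at least
\[
\min\left\{1,\ \left(\frac{2^{(\lambda\sqrt t+\eps\log n)/C'}}{n^3}\right)^{U}\right\}.
\]
\end{proposition}

Bounds for such small probabilities survive a great deal of side information. Suppose a data structure receives an \emph{advice} string, computed from the entire operation sequence, which it can read for free.

\begin{corollary}[Time versus advice]\label{cor:advice}
Let $w$ and $U$ be as in Proposition~\ref{prop:upper}, and let $2C\lambda\le\Delta\le3\log n$. With $(3\log n-\Delta)U$ bits of advice, the optimal number of probes of a deterministic data structure for $\ORC$ is $\Theta(n(\Delta/\lambda)^2)$.
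\end{corollary}

Thus advice as long as $99\%$ of the description of all updates saves only a constant factor in time. We do not obtain the static lower bound proposed in \cite{WY16}. Proposition~\ref{prop:upper} shows that its premise is false for public coins, and Appendix~\ref{app:left} discusses what remains.

\subsection{Related work and previous techniques}

Fredman and Saks \cite{FS89} introduced the chronogram method, which classifies the cells read by a query according to their age. P\u{a}tra\c{s}cu \cite{Pat07} proved a bound of order $(\log n/\log\log n)^2$ for $\ORC$ with long weights. Larsen \cite{Lar12} reached it for $\Theta(\log n)$-bit weights by combining the chronogram with cell sampling \cite{PTW10}.

Later work has mostly concerned other problems. Bhattacharya, Henzinger and Neumann \cite{BHN19} carried the amortized bound of \cite{WY16} over to polynomial evaluation. For one-bit answers, Larsen, Weinstein and Yu \cite{LWY20} proved $\tilde\Omega(\log^{1.5}n)$. Ko recently reached $\Omega((\log n/\log\log n)^2)$ for Boolean multiphase problems \cite{Ko26a}, also with amortization and a small constant error per query \cite{Ko26b}, and for range parity with zero error \cite{Ko26c}. To our knowledge, the success probability in \cite{WY16} has not been improved.

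\paragraph{Cell sampling and communication.}
Larsen's argument samples a few of the cells written during $k$ updates, finds $k/\mathrm{poly}\log n$ queries that the sample answers, and shows that these answers carry too much information. Weinstein and Yu instead simulate a batch of $k/\mathrm{poly}\log n$ queries in a four-party communication game, and get a success probability that is roughly exponential in the size of the batch. Both arguments recover a small part of the weights and treat the locations as known. To reach the exponent $3$ we must recover nearly every bit of nearly every update, including its location and its position in time.

\subsection{Our techniques}

\paragraph{Predicting updates.}
We show that if $D$ is fast and correct on a sequence, then a short string lets us predict a typical update from the operations before it with probability $2^{-O(\lambda\sqrt t)}$. Few sequences can be predicted so well.

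Take a block of $k$ updates and a box of area about $1/k$ that contains just one of them. Four queries around that point, asked after the block, reveal its weight. A small sample of the recently written cells lets us simulate a noticeable fraction of these quadruples, and so gives a short list of candidate weights for the box. We use three kinds of boxes. Large boxes, with short blocks, leave few candidates for the weight of the next update. Since a weight is shared by few updates, boxes with very few rows then leave few candidates for its row. Boxes with very few columns do the same for its column.

\paragraph{Local cell sampling.}
The sample can fail on a box whose queries have cells in common, such as a cell that stores the weight of the box. But boxes of equal area and very different aspect ratios barely overlap. We deduce that $t$ probes spoil only $O(t\lambda^2)$ box shapes. For a price of $O(H)$ bits, each kind of box offers $H^2$ shapes, so $H\approx\lambda\sqrt t$ is enough.

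\paragraph{Errors.}
When $U=n/\log n$ we have $n^{-3U}=8^{-n}$. So we must handle data structures that are correct on only a constant fraction of the possible queries. Such a set of queries may contain no quadruple around a given point. An energy increment argument shows that this happens for few shapes.

\medskip
Age classes, cell samples and grids of equal area come from the works above. The second moment computation in Lemma~\ref{lem:patch} is of the kind used for spread set systems \cite{ALWZ21,MNSZ22}. Lemma~\ref{lem:frames} adapts the standard Cauchy--Schwarz count of four-cycles and the energy increment from regularity theory (see \cite{Gow06}). The proofs below use only elementary probability.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and the geometry. Section~\ref{sec:local} develops local cell sampling for a single memory state. Section~\ref{sec:main} builds the predictor and proves Theorem~\ref{thm:main}. The appendices contain the upper bounds and a routine claim about random sequences.

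\section{Preliminaries}\label{sec:prelim}

\subsection{The Cell-Probe Model}

The memory has $2^w$ cells of $w$ bits, with fixed initial contents. An operation reads and writes cells adaptively. Each access is one probe, and computation is free. Queries may write. A \emph{public-coin} data structure is a distribution over deterministic ones. In the lower bound we also let each operation know its position in the sequence, so private coins are a special case. We stop any operation that exceeds $tn$ probes, and may thus assume that operations halt on every memory.

\subsection{Boxes, Frames and Shapes}

Logarithms are binary. Put $L=\lfloor\log n\rfloor$, $N=2^L$ and $\beta=2^\lambda$. Then
\[
\beta\ge w,\qquad \beta\ge Ln/U\ge L^2 .
\]
We use only points in $[N]^2$ and weights in $[N]$. We write $\mu$ for the uniform measure on $[N]^2$, and $\E_y$ and $\Pr_y$ refer to $y\sim\mu$.

Cutting $[N]$ into $2^a$ equal intervals gives the dyadic intervals of \emph{level} $a$. A \emph{box} of \emph{shape} $\sigma=(a,b)$ is a product $V\times W$ of a row interval of level $a$ and a column interval of level $b$. Its \emph{scale} is $a+b$. Let $B_\sigma(y)$ be the box of shape $\sigma$ containing $y$. For a dyadic interval $V$, let $V^-$ and $V^+$ be its first and last quarters.

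\begin{definition}[Frames]
A \emph{frame} of $B=V\times W$ is a tuple $(r,r',c,c')\in V^-\times V^+\times W^-\times W^+$. Its \emph{corners} are the four points of $\{r,r'\}\times\{c,c'\}$. The \emph{center} of $B$ consists of the points of $B$ whose row is outside $V^-\cup V^+$ and whose column is outside $W^-\cup W^+$.
\end{definition}

The rectangle $(r,r']\times(c,c']$ of a frame lies in $B$ and contains the center. Its weight is the alternating sum of the answers at the corners. The corners of a random frame are uniform in four disjoint sixteenths of $B$. Hence for every $S\subseteq B$,
\begin{equation}\label{eq:corner}
\Pr[\text{a random frame of $B$ has a corner in }S]\le16\,\mu(S)/\mu(B).
\end{equation}

\begin{definition}[Radii and families]
A \emph{radius} is a power of two $H$ with $8\lambda\le H\le L/8$. It has three \emph{families}, each of $H^2$ shapes:
\[
F^1_H=[H,2H)^2,\qquad F^2_H=[L-5H,L-4H)\times[H,2H),\qquad F^3_H=[H,2H)\times[L-5H,L-4H).
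\]
\end{definition}

These families are pairwise disjoint, and from now on ``shape'' means a member of one of them. Write $H(\sigma)$ for the radius of $\sigma$. There are at most $\lambda$ radii, at most $L^2$ shapes, and at most $L$ shapes of each scale. Also
\begin{equation}\label{eq:weights}
\sum_\sigma \frac1{H(\sigma)}=\sum_H 3H\le L .
\end{equation}
For $\sigma=(a,b)$ put $k(\sigma)=2^{a+b-5}$. Since $2H\le a+b\le L-2H$ for $H=H(\sigma)$, and $N\le\beta U\le2^HU$, we have
\begin{equation}\label{eq:k}
\beta^{10}\le k(\sigma)\le2^{-H-1}U .
\end{equation}

\section{Local Cell Sampling}\label{sec:local}

In this section $G\subseteq[N]^2$ is a set of queries, $\gamma\in(0,1/2)$ is a constant, and $n$ is large in terms of $\gamma$. We find conditions on a box under which a small set of cells suffices to answer many of its frames.

\subsection{Dense sets of queries contain many frames}

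A box is \emph{sparse} if $G$ has density less than $\gamma$ in it. It is \emph{irregular} if it is not sparse, but less than a $\gamma^4/2$ fraction of its frames have all four corners in $G$.

\begin{lemma}\label{lem:frames}
For every family $F$ of radius $H$, we have $\sum_{\sigma\in F}\Pr_y[B_\sigma(y)\text{ is irregular}]\le2304H/\gamma^8$.
\end{lemma}

\begin{proof}
Let $g$ be the indicator of $G$. For dyadic intervals $V$ and $W$ put
\[
v(V,c)=\E_{r\in V}\,g(r,c),\qquad u(r,r',W)=\E_{c\in W}\,g(r,c)g(r',c).
\]
The \emph{energy} of $B=V\times W$ is $e=e_1+e_2$, where
\[
e_1=\sum_{\pm}\E_{c\in W}\big(v(V^\pm,c)-v(V,c)\big)^2,\qquad
e_2=\sum_{\pm}\E_{r\in V^-,\,r'\in V^+}\big(u(r,r',W^\pm)-u(r,r',W)\big)^2 .
\]
Let $d$ be the density of $G$ in $B$, and let $f$ be the fraction of frames with all corners in $G$. All values of $u$ and $v$ lie in $[0,1]$. So by Cauchy--Schwarz, with $r\in V^-$ and $r'\in V^+$ uniform,
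\begin{align*}
f&=\E\big[u(r,r',W^-)\,u(r,r',W^+)\big]\ge\big(\E\,u(r,r',W)\big)^2-2\sqrt e,\\
\E\,u(r,r',W)&=\E_{c\in W}\big[v(V^-,c)\,v(V^+,c)\big]\ge d^2-2\sqrt e .
\end{align*}
Thus $f\ge d^4-6\sqrt e$, and an irregular box has $e>\gamma^8/144$.

Fix a column $c$, and let $V_a$ be the interval of level $a$ around a random row. Then $v_a=v(V_a,c)$ is a martingale in $[0,1]$, so $\sum_a\E(v_{a+2}-v_a)^2\le2$. Given $V_a$, the interval $V_{a+2}$ equals each of $V_a^\pm$ with probability $1/4$. Hence $\sum_a\E_y\,e_1(B_{(a,b)}(y))\le8$ for every $b$. The same argument for the martingale $u(r,r',\cdot)$, with $r,r'$ fixed, gives $\sum_b\E_y\,e_2(B_{(a,b)}(y))\le8$ for every $a$. So the expected energies sum to at most $16H$ over $F$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{A query is clean for most shapes}\label{sec:clean}

For the rest of the section, fix a scale $m$, put $k=2^{m-5}$, and consider only shapes of scale $m$. We are given a query algorithm and two memory states $M_0$ and $M$, with these properties:
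\begin{itemize}
\item On $M$, every $y\in G$ is answered correctly with at most $\beta$ probes.
\item $M$ agrees with $M_0$ outside a set of at most $2k\beta^4$ \emph{written} cells. At most $k\beta^{-6}$ of these are designated \emph{recent}.
\end{itemize}
For a cell $u$, let $E_u$ be the set of $y\in G$ that probe $u$ on $M$. Then $\sum_u\mu(E_u)\le\beta$. Call $u$ \emph{popular} if $\mu(E_u)>\beta^7/k$. There are at most $k\beta^{-6}$ popular cells. Let $A$ be the set of written cells that are neither recent nor popular, and let $A(y)$ be the set of cells in $A$ that $y\in G$ probes. Finally, put
\[
p=\beta^{-11},\qquad \pi(u,B)=\mu(E_u\cap B)/\mu(B).
\]

\begin{definition}[Clean queries]
A query $y\in G$ is \emph{clean} for $\sigma$ if
\begin{enumerate}
\item $|A(y)|\le H(\sigma)/\lambda$, and
\item for every $i\ge1$, fewer than $i$ cells $u\in A(y)$ have $\pi(u,B_\sigma(y))>p^{8i}$.
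\end{enumerate}
Otherwise it is \emph{unclean} for $\sigma$.
\end{definition}

\begin{lemma}\label{lem:clean}
Outside a set of measure $\beta^{-2}$, every $y\in G$ is unclean for at most $760\lambda|A(y)|$ shapes of scale $m$.
\end{lemma}

\begin{proof}
A family of radius $H$ has at most $H$ shapes of scale $m$. So the first condition fails for at most $\sum_{H<\lambda|A(y)|}3H\le6\lambda|A(y)|$ shapes.

For the second condition, index the shapes $(a,m-a)$ by $a$, and write $\pi_a(u,y)=\pi(u,B_{(a,m-a)}(y))$. The values $\pi(u,B)$ sum to $2^m\mu(E_u)$ over the boxes of one shape. Two boxes with indices $a$ and $a'$ meet in measure at most $2^{-m-|a-a'|}$. Hence
\[
\E_y\big[\pi_a(u,y)\,\pi_{a'}(u,y)\big]\le2^{m-|a-a'|}\mu(E_u)^2 .
\]
No cell of $A$ is popular, so
\[
\E_y\sum_{u\in A}\sum_{a,a'}2^{|a-a'|}\pi_a(u,y)\,\pi_{a'}(u,y)\le L^2\cdot32k\cdot\frac{\beta^7}{k}\cdot\beta\le\beta^{10}.
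\]
Outside a set of measure $\beta^{-2}$, the sum is at most $\beta^{12}$. Fix such a $y\in G$. For $u\in A(y)$, let the \emph{home} $a(u)$ be an index that maximizes $\pi_a(u,y)$. Then $\pi_a(u,y)^2\le\beta^{12}2^{-|a-a(u)|}$ for every $a$. In particular, $\pi_a(u,y)>p^{8i}$ implies $|a-a(u)|\le188i\lambda$.

So if the second condition fails at $a$, then for some $i\ge1$ there is an interval of at most $377i\lambda$ integers that contains $a$ and the homes of at least $i$ cells of $A(y)$. Choose one such interval for each failing $a$, and pass to a minimal subcollection with the same union. No integer lies in three of the remaining intervals. Their union therefore has at most $754\lambda|A(y)|$ elements.
\end{proof}

\subsection{Small patches serve many boxes}

A box of shape $\sigma$ is \emph{dirty} if more than a $\gamma^4/64$ fraction of its points are queries in $G$ that are unclean for $\sigma$. It is \emph{good} if it is not sparse, irregular or dirty.

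\begin{definition}[Patches]
A \emph{patch} is a set of addresses together with their contents in $M$. Writing it over $M_0$ gives the \emph{patched memory}. The patch \emph{serves} a box $B$ of shape $\sigma$ if, for at least a $2^{-45H(\sigma)}$ fraction of the frames of $B$, each of the four corners gets its correct answer when it is run on the patched memory.
\end{definition}

\begin{lemma}[Local cell sampling]\label{lem:patch}
Let $\cB$ be a set of good boxes of one shape $\sigma$. Some patch of at most $4k\beta^{-6}$ cells serves at least $|\cB|/\beta$ of them.
\end{lemma}

\begin{proof}
Sample each cell of $A$ independently with probability $p$. Form a patch from the sample $S$, the recent cells and the popular cells. A query $y\in G$ with $A(y)\subseteq S$ runs on the patched memory exactly as it does on $M$.

Fix $B\in\cB$. Call a frame $R$ of $B$ clean if all its corners are in $G$ and clean for $\sigma$, and in that case let $A(R)$ be the union of their sets $A(y)$. By \eqref{eq:corner}, at least a $\gamma^4/2-16\gamma^4/64=\gamma^4/4$ fraction of the frames are clean. Let
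\[
Z=\E_R\Big[\one[R\text{ is clean and }A(R)\subseteq S]\cdot p^{-|A(R)|}\Big].
\]
Then $\E_SZ\ge\gamma^4/4$, and for independent frames $R,R'$,
\[
\E_SZ^2=\E_{R,R'}\Big[\one[R,R'\text{ are clean}]\cdot p^{-|A(R)\cap A(R')|}\Big].
\]

Fix a clean $R$. For each corner $y$, rank the cells of $A(y)$ in decreasing order of $\pi(u,B)$. The cell of rank $i$ has $\pi(u,B)\le p^{8i}$. By \eqref{eq:corner}, the probability that $R'$ is clean and $A(R')$ contains this cell is at most $16p^{8i}$. If $|A(R)\cap A(R')|=\ell\ge1$, then $A(R')$ contains a cell of rank at least $\ell/4$ for some corner of $R$. This has probability at most $4\sum_{i\ge\ell/4}16p^{8i}\le128p^{2\ell}$. Therefore
\[
\E_SZ^2\le1+\sum_{\ell\ge1}128p^{\ell}\le2 .
\]
By the Paley--Zygmund inequality, $Z\ge\gamma^4/8$ with probability at least $\gamma^8/128$. A clean frame has $|A(R)|\le4H/\lambda$, where $H=H(\sigma)$, so $p^{-|A(R)|}\le2^{44H}$. Thus when $Z\ge\gamma^4/8$, at least a $2^{-44H}\gamma^4/8\ge2^{-45H}$ fraction of the frames are answered correctly, and $B$ is served.

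By Markov's inequality, $|S|\le2k\beta^{-6}$ except with probability $1/\beta$. So some sample of at most this size serves at least a $\gamma^8/128-1/\beta\ge1/\beta$ fraction of $\cB$.
\end{proof}

\section{The Success Probability of $\ORC$}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $h$ be the least power of two with $h\ge8\lambda\sqrt t$. If $h>L/8$, the claimed bound exceeds $1$ for large $C$. So we assume that $h$ is a radius. In particular $t\le L^2\le\beta$.

\paragraph{Plan.}
We define a distribution $\cD$ that does not depend on $D$, $t$ or $\eps$, and bound the success probability of every deterministic $D$ under $\cD$. The theorem follows by averaging. Section~\ref{sec:record} records patches along the execution, and gives a penalty to each query whose boxes are not served. Section~\ref{sec:predict} shows that the patches predict the updates, up to a loss bounded by the penalties. Section~\ref{sec:finish} shows that large penalties are too unlikely to help $D$.

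\paragraph{Hard distribution $\cD$.}
Let $\rho=\lfloor n/U\rfloor-1$, so that $\rho\ge L/2$, $n\le2\rho U$ and $\rho L\le\beta$. The sequence has $U$ \emph{rounds}, each consisting of one update and then $\rho$ queries. Fixed queries at the end bring the length to $n$, and we ignore them. Let $x_s\in[N]^3$ be the update of round $s$, and let $y_1,\dots,y_{\rho U}\in[N]^2$ be the queries. We write $B_\sigma(x_s)$ for the box containing the point of $x_s$.

Uniformly random operations are not hard enough. With probability $2^{-O(U\log\log n)}$, all updates fall in a small corner and most queries become trivial. So we condition on the operations being well spread.

For each shape $\sigma$, cut the rounds into \emph{blocks} of $k(\sigma)$ consecutive rounds, discarding an incomplete last block. Round $s$ is \emph{exposed} at $\sigma$ if, with $B=B_\sigma(x_s)$,
\begin{enumerate}
\item $s$ lies in a block $I$ that is followed by a block $I'$;
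\item the point of $x_s$ is in the center of $B$;
\item no other update of $I\cup I'$ lies in $B$; and
\item at least $\rho/64$ queries of $I'$ lie in $B$.
\end{enumerate}
Round $s$ is \emph{$H$-rich} if it is exposed at $H^2/16$ or more shapes in each of the three families of radius $H$. The following claim is proved in Appendix~\ref{app:generic}.

\begin{claim}\label{cl:generic}
There is an absolute constant $C_0$ such that, for independent uniform operations, with probability at least $1/2$ no weight is used more than $L$ times and
\[
\sum_H H\cdot|\{s: s\text{ is not $H$-rich}\}|\le C_0\lambda U .
\]
\end{claim}

Call such a sequence \emph{generic}, and let $\cD$ be uniform on the generic sequences. Call a sequence \emph{successful} if it is generic and $D$ makes at most $tn$ probes and at most $\eps n$ errors on it. By Claim~\ref{cl:generic}, it suffices to bound the probability that a \emph{uniform} sequence is successful. From now on we use only radii $H\ge h$ and their shapes.

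\subsection{Recording patches}\label{sec:record}

Fix a constant $\gamma\in(0,1/2)$ and a threshold $0<T\le\beta$, both to be chosen in Section~\ref{sec:finish}. Everything defined for a query position $j$ below depends only on the operations before $y_j$.

Position $j$ is \emph{calm} if, for every $0\le e\le L$, at most $2^e\beta^4$ probes have been made so far in the last $2^e$ rounds, counting the current one. Let $\cost_j(y)$ be the number of probes that $D$ would make if the query at position $j$ were $y$. If $j$ is calm, let $G_j$ be the set of $y$ that $D$ would answer correctly with $\cost_j(y)\le T$. Otherwise let $G_j=\emptyset$.

A shape $\sigma$ is \emph{active} at $j$ if $j$ lies in a block $I'$ of $\sigma$ that follows a block $I$. Suppose that $\sigma$ is active and $j$ is calm, and put $k=k(\sigma)$. We apply Section~\ref{sec:local} with $G=G_j$, with $M$ the current memory, and with $M_0$ the memory at the start of $I$. The written cells are those written since the start of $I$. The recent cells are those written in the last $k\beta^{-10}$ rounds. By calmness and \eqref{eq:k}, these sets have the sizes required in Section~\ref{sec:clean}. They are the same for all shapes of one scale.

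For each pair $(\sigma,I)$ we keep a collection of patches, initially empty. A box of shape $\sigma$ is \emph{unserved} if no patch in the collection served it at the time that patch was recorded. Just before query $j$, if $j$ is calm, we do the following for every active $\sigma$.
\begin{quote}
While the unserved boxes that are good at $j$ have total measure at least $1/\beta$, apply Lemma~\ref{lem:patch} to them. Record the lexicographically first patch it provides, together with $j$.
\end{quote}
Each recorded patch serves new boxes of total measure at least $\beta^{-2}$. So a pair $(\sigma,I)$ receives at most $\beta^2$ patches, each described by $O(wk\beta^{-6})$ bits. All collections together take $O(L^2wU\beta^{-4})\le U$ bits. We pad their description to a string $z^*\in\{0,1\}^U$.

After this step, define the \emph{penalty} of a query $y$ at position $j$ by
\[
\xi_j(y)=\sum_{\sigma\text{ active at }j}\frac{\one[B_\sigma(y)\text{ is unserved}]}{H(\sigma)} .
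\]
By \eqref{eq:weights}, $0\le\xi_j\le L$.

\begin{lemma}[Expected penalty]\label{lem:penalty}
There is a constant $C_\gamma\ge1$, depending only on $\gamma$, such that after any operations preceding position $j$,
\[
\E_y[\one_{G_j}\xi_j]\le2\gamma L\big(1-\mu(G_j)\big)+C_\gamma\Big(\lambda+\frac{\lambda^2}{h}\,\E_y[\one_{G_j}\cost_j]\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $j$ is calm. An unserved box is good, sparse, irregular or dirty, and we bound the four contributions in turn.

For each shape, the good unserved boxes have measure less than $1/\beta$. By \eqref{eq:weights} they contribute at most $L/\beta\le1$.

In a sparse box, the measure of $G_j$ is at most $2\gamma$ times the measure of its complement. So sparse boxes contribute at most $2\gamma L(1-\mu(G_j))$.

By Lemma~\ref{lem:frames}, irregular boxes contribute $O(\gamma^{-8})$ for each family, and there are at most $3\lambda$ families.

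The dirty boxes of shape $\sigma$ have measure at most $64\gamma^{-4}\Pr_y[y\in G_j\text{ and }y\text{ is unclean for }\sigma]$. Write $A_m$ for the set $A$ at scale $m$. By Lemma~\ref{lem:clean}, \eqref{eq:weights} and $H(\sigma)\ge h$, dirty boxes contribute at most
\[
64\gamma^{-4}\Big(L\beta^{-2}+\frac{760\lambda}{h}\,\E_y\Big[\one_{G_j}\sum_m|A_m(y)|\Big]\Big).
\]
A cell of $A_m$ was last written within the last $2k$ rounds but not within the last $k\beta^{-10}$ rounds, where $k=2^{m-5}$. So each cell belongs to $A_m$ for at most $10\lambda+1$ scales $m$. Hence $\sum_m|A_m(y)|\le11\lambda\,\cost_j(y)$, and the lemma follows.
\end{proof}

\subsection{Predicting the updates}\label{sec:predict}

Fix any $z\in\{0,1\}^U$, and read it as a collection of at most $\beta^2$ patches for each pair $(\sigma,I)$. If it has no such reading, take all collections to be empty.

\paragraph{The lists.}
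Given a patch for $(\sigma,I)$ and a frame, run the four corners separately on the patched memory, using the query algorithm for the recorded position. Take the alternating sum of the answers, and subtract the weight that updates before $I$ placed in the rectangle of the frame. Call the result the \emph{value} of the frame. Let $\Lambda_\sigma(I)$ consist of the pairs $(B,\omega)$, with $B$ of shape $\sigma$ and $\omega\in[N]$, such that some patch gives value $\omega$ to at least a $2^{-45H(\sigma)}$ fraction of the frames of $B$.

This list is determined by $z$ and the operations before $I$. For $\sigma=(a,b)$,
\begin{equation}\label{eq:list}
|\Lambda_\sigma(I)|\le2^{a+b}\beta^2\,2^{45H(\sigma)}\le2^{a+b+46H(\sigma)} .
\end{equation}
Write $\Lambda_\sigma(s)$ for the list of the block containing round $s$, or $\emptyset$ if there is no such block.

\paragraph{The predictor $P^z_s$.}
With probability $1/2$, output a uniform element of $[N]^3$. Otherwise:
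\begin{enumerate}
\item Choose shapes $\sigma_1,\sigma_2,\sigma_3$ independently and uniformly.
\item Choose a uniform entry of $\Lambda_{\sigma_1}(s)$, and let $\omega$ be its weight.
\item For $i=2,3$, choose a uniform entry $(B_i,\omega)$ among the entries of $\Lambda_{\sigma_i}(s)$ with weight $\omega$.
\item Output a uniform row of $B_2$, a uniform column of $B_3$, and the weight $\omega$.
\end{enumerate}
If a choice is from an empty set, output nothing. Let $P^z_s(x)$ be the probability of the output $x$. It is determined by $z$ and the operations before $x_s$, and $\sum_xP^z_s(x)\le1$.

\begin{lemma}[Prediction loss]\label{lem:predict}
Let $C_1=2^{19}$. For every generic sequence and its string $z^*$,
\[
\sum_s\log\frac1{P^{z^*}_s(x_s)}\le O(hU)+\frac{C_1}{\rho}\sum_j\xi_j(y_j).
\]
\end{lemma}

\begin{proof}
Let $\omega_s$ be the weight of $x_s$. Say that $\sigma$ \emph{catches} $s$ if $s$ is exposed at $\sigma$ and $B_\sigma(x_s)$ is served by a patch recorded for $(\sigma,I)$, where $I$ is the block of $s$. Such a patch was recorded during the next block $I'$, after $x_s$ was inserted. The rectangle of every frame contains $x_s$ and no other update of $I\cup I'$. So every correctly answered frame has value $\omega_s$, and
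\[
(B_\sigma(x_s),\omega_s)\in\Lambda_\sigma(s).
\]
Round $s$ is \emph{$H$-covered} if each of the three families of radius $H$ has a shape that catches it. Let $H_s$ be the least radius $H\ge h$ at which $s$ is covered. If there is none, let $H_s$ be twice the largest radius, so that $H_s>L/8$.

\emph{The loss in one round.}
Let $n_\sigma(s)$ be the number of entries of $\Lambda_\sigma(s)$ with weight $\omega_s$, and put
\[
Z_s=1+\sum_\sigma2^{-46H(\sigma)}n_\sigma(s).
\]
Suppose that $s$ is covered at $H=H_s$, by shapes $\sigma_i\in F_H^i$. The predictor takes its second branch and chooses these shapes with probability at least $L^{-6}/2\ge2^{-H}$. By \eqref{eq:list}, $|\Lambda_{\sigma_1}(s)|\le2^{50H}$. Each choice in step 3 is among at most $2^{46H}Z_s$ entries. A box of shape $\sigma_2$ has at most $2^{5H}$ rows, and one of shape $\sigma_3$ has at most $2^{5H}$ columns. Therefore
\begin{equation}\label{eq:round}
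\log\frac1{P_s^{z^*}(x_s)}\le153H_s+2\log Z_s .
\end{equation}
If $s$ is covered at no radius, the left side is at most $3L+1$, so \eqref{eq:round} holds as well.

\emph{The sum of $\log Z_s$.}
No weight is used more than $L$ times, so by \eqref{eq:list},
\[
\sum_sn_\sigma(s)\le L\sum_I|\Lambda_\sigma(I)|\le32LU\,2^{46H(\sigma)}.
\]
Hence $\sum_sZ_s\le(1+32L^3)U$. By concavity, $\sum_s\log Z_s=O(\lambda U)$.

\emph{The sum of $H_s$.}
Suppose that $s$ is $H$-rich but not $H$-covered. Then $s$ is exposed at $H^2/16$ or more shapes $\sigma$ of radius $H$ for which $B_\sigma(x_s)$ is never served. For each of them, at least $\rho/64$ queries $y_j$ of the next block lie in that box. Each such pair $(j,\sigma)$ contributes $1/H$ to $\xi_j(y_j)$. A pair $(j,\sigma)$ arises from at most one $s$, by the third condition of exposure. Thus
\[
\sum_{H\ge h}H\cdot|\{s:s\text{ is $H$-rich but not $H$-covered}\}|\le\frac{1024}{\rho}\sum_j\xi_j(y_j).
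\]
If $H_s>h$, then $s$ is not covered at $H_s/2$. Since the sequence is generic,
\[
\sum_sH_s\le hU+2C_0\lambda U+\frac{2048}{\rho}\sum_j\xi_j(y_j).
\]
Summing \eqref{eq:round} proves the lemma, because $153\cdot2048<2^{19}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

We combine the predictions and the penalties into one product whose expectation is small, and which is large on every successful sequence. Set
\[
K=2^{2C_1},\qquad\gamma=\frac1{8K},\qquad T=\frac{hL}{4KC_\gamma\lambda^2}\le\beta,\qquad\nu=\frac L\rho\le2 .
\]
Here $K$, $\gamma$ and $C_\gamma$ are absolute constants. Define
\[
\psi_j(y)=\begin{cases}2^{\,C_1\xi_j(y)/\rho\;-\;\nu\,\cost_j(y)/T}&\text{if }y\in G_j,\\[2pt] 2^{-\nu}&\text{otherwise,}\end{cases}
\qquad
\Phi_z=\prod_sN^3P^z_s(x_s)\cdot\prod_j\psi_j(y_j).
\]

\paragraph{The expectation of $\Phi_z$.}
For $x\in[0,2]$, convexity gives $2^{C_1x}\le1+Kx$ and $2^{-x}\le1-x/4$. So $\psi_j\le1+K\xi_j/\rho-\nu\,\cost_j/(4T)$ on $G_j$, and $\psi_j\le1-\nu/4$ elsewhere. Hence
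\[
\E_y\psi_j\le1+\frac1\rho\Big(K\,\E_y[\one_{G_j}\xi_j]-\frac L{4T}\,\E_y[\one_{G_j}\cost_j]-\frac L4\big(1-\mu(G_j)\big)\Big)\le1+\frac{KC_\gamma\lambda}{\rho},
\]
by Lemma~\ref{lem:penalty} and the choice of $\gamma$ and $T$. Also $N^3P_s^z(x)$ has mean at most $1$ over a uniform $x$. For fixed $z$, the functions $\psi_j$ and $P^z_s$ are determined by the earlier operations. Exposing a uniform sequence one operation at a time, we get
\begin{equation}\label{eq:mean}
\E\sum_{z\in\{0,1\}^U}\Phi_z\le2^U\Big(1+\frac{KC_\gamma\lambda}{\rho}\Big)^{\rho U}=2^{O(\lambda U)} .
\end{equation}

\paragraph{The value on a successful sequence.}
We first count the positions with $y_j\notin G_j$. At most $\eps n$ queries are answered wrongly, and at most $tn/T$ cost more than $T$. The total number of probes is at most $tn\le\beta^2U$. So for each $e$, at most $U\beta^{-2}$ rounds end a window of $2^e$ rounds with more than $2^e\beta^4$ probes. Hence at most $\rho(L+1)U\beta^{-2}\le U$ positions are not calm.

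If $y_j\notin G_j$, then $\log\psi_j(y_j)=-\nu\ge C_1\xi_j(y_j)/\rho-(C_1+1)\nu$. Therefore
\[
\sum_j\log\psi_j(y_j)\ge\frac{C_1}{\rho}\sum_j\xi_j(y_j)-\frac{\nu tn}{T}-(C_1+1)\,\nu\Big(\eps n+\frac{tn}{T}+U\Big).
\]
Since $\nu n\le2LU$ and $t\lambda^2\le h^2$, we have $\nu tn/T=O(hU)$ and $\nu\eps n\le2\eps LU$. Now apply Lemma~\ref{lem:predict}. The penalties cancel, and we are left with
\[
\Phi_{z^*}\ge N^{3U}\,2^{-O((h+\eps L)U)} .
\]

By \eqref{eq:mean} and Markov's inequality, a uniform sequence is successful with probability at most $N^{-3U}2^{O((h+\eps L)U)}$. Conditioning on genericity at most doubles this. Finally, $N>n/2$ and $h<16\lambda\sqrt t$, which gives the bound in Theorem~\ref{thm:main}. \qed

\appendix

\section{Proofs of Proposition~\ref{prop:upper} and Corollary~\ref{cor:advice}}

We start with the standard range tree on a grid $[S]^2$, where $S\le n$. Let $\delta=\lfloor\sqrt{n/U}\rfloor$, so that $\log\delta=\Theta(\lambda)$. Take a $\delta$-ary tree over $[S]$, of depth $d=O(1+\log S/\lambda)$. An interval is \emph{canonical} if it is the union of the first few children of a node. Every prefix of $[S]$ is a disjoint union of at most $d$ canonical intervals, and every element lies in at most $\delta d$ of them.

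Keep one cell, initially zero, for the weight of each product of two canonical intervals. A query takes at most $d^2$ probes and an update takes $O(\delta^2d^2)$, so the whole sequence takes $O(nd^2)$. Even $U$ copies of this structure need only $O(n^3)$ addresses. With $S=n$ we get a deterministic data structure that makes $O(n(\log n/\lambda)^2)$ probes.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume that $t=O((\log n/\lambda)^2)$, since otherwise the deterministic structure suffices. For large $C'$, the hypothesis $t\ge C'$ then gives $\lambda\le\frac12\log n$, and so $U\ge\sqrt n$. Both structures below keep a counter of the updates seen so far, at a cost of $O(n)$ probes.

\emph{Case 1: $\eps\log n\le\lambda\sqrt t$.}
Let $Q\le U$ be an integer, and split the updates into consecutive groups of between $Q$ and $2Q$ updates. For each group, the public coins guess its \emph{multiset} of updates uniformly. There are at most $(2en^3/Q)^q$ multisets of size $q\in[Q,2Q]$. So all guesses are right with probability at least $(Q/(2en^3))^U$.

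Suppose they are. The contribution of the completed groups to a query is then known for free. For the current group we use a fresh range tree, with coordinates replaced by their ranks in the guessed multiset, so that $S\le2Q$. The total cost is $O(n(1+\log Q/\lambda)^2)$. Take $Q=\lfloor2^{\eta\lambda\sqrt t}\rfloor$ for a small constant $\eta>0$. Then $Q\le\sqrt n\le U$, the cost is at most $tn$, and $Q/(2e)\ge2^{\eta\lambda\sqrt t/2}$ for large $n$.

\emph{Case 2: $\eps\log n>\lambda\sqrt t$.}
Let $g=\lceil1/\eps\rceil$ and $q=\lfloor U/g\rfloor\ge\eps U/4$. Sort the updates by column and take $g$ consecutive groups of $q$ updates. Let $c_i$ and $c_i'$ be the smallest and largest columns in group $i$. The intervals $[c_i,c_i')$ are disjoint, so one of them contains the columns of at most $\eps n$ queries. Moving all points of that group to column $c_i'$ changes only the answers to those queries.

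The coins guess the modified sequence of updates, and the structure answers from the guess. This requires guessing which updates are in the group, the value $c_i'$, and every entry of every update except the $q$ columns. The guess is right with probability at least $2^{-U}n^{-1}n^{-3U+q}\ge(n^{\eps/8}/n^3)^U$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:advice}]
Guessing the advice gives a public-coin structure with success probability at least $(2^\Delta/n^3)^U$. If it makes at most $tn$ probes with $t\ge1$, Theorem~\ref{thm:main} gives $\sqrt t\ge\Delta/(C\lambda)$. This is at least $2$, so the case $t<1$ is excluded too.

For the upper bound, put $Q=\lceil2^{\Delta+4}\rceil$. If $Q\le U$, let the advice describe the multisets in Case~1. Otherwise $\log n\le\log U+\lambda=O(\Delta)$, and the deterministic structure suffices.
\end{proof}

\subsection{What remains open}\label{app:left}

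Theorem~\ref{thm:main} cannot be improved for public coins, except in the constant $C$. A private-coin structure can also guess all the updates, but it must then store its guess and answer queries from the stored copy, which is a static three-dimensional problem. This is the reduction of \cite{WY16}. It needs a success bound of $n^{-3U}$, which is smaller than ours by a factor of $n^{o(U)}$. Closing that last gap requires an argument that charges for reading random bits, and we do not have one.

Our proof also uses long weights to identify updates, and it needs $\Omega(\log n)$ queries per update. It does not determine the success probability for unweighted counting, or for sequences with many more than $n/\log n$ updates.

\section{Proof of Claim~\ref{cl:generic}}\label{app:generic}

Since $U\le N$, some weight is used more than $L$ times with probability at most $N\binom U{L+1}N^{-L-1}\le N/(L+1)!=o(1)$.

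Fix a family $F$ of radius $H$ and a round $s\le(1-2^{-H})U$. By \eqref{eq:k}, the first condition of exposure holds for every $\sigma\in F$. We treat the other three in turn.

The second condition for $\sigma=(a,b)$ has probability $1/4$. It depends only on bits $a+1,a+2$ of the row of $x_s$ and bits $b+1,b+2$ of its column. So the number of shapes in $F$ that satisfy it has mean $H^2/4$ and variance at most $6H^3$. By Chebyshev's inequality, it is at least $3H^2/16$ except with probability $O(1/H)$.

For the third condition, fix $x_s$. Let $Y$ count the pairs $(s',\sigma)$ with $s'\ne s$ and $\sigma\in F$ such that $s'$ lies in the two blocks $I\cup I'$ for $\sigma$, and the point of $x_{s'}$ lies in $B_\sigma(x_s)$. Each shape contributes at most $2k(\sigma)2^{-a-b}=1/16$ to $\E Y$. Different $s'$ contribute independently. For shapes $(a,b)$ and $(a',b')$ with $a\le a'$, the expected number of $s'$ counted for both is at most $2^{a+b-4}\cdot2^{-a'-b}\le2^{a-a'}$. So $Y$ has mean at most $H^2/16$ and variance at most $3H^3$. Hence $Y\le H^2/8$ except with probability $O(1/H)$.

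For the fourth condition, the number of queries of $I'$ in $B_\sigma(x_s)$ is binomial with mean $\rho/32$. By the Chernoff bound, it is below $\rho/64$ with probability at most $e^{-\rho/256}\le L^{-3}$. So the condition holds for all $\sigma\in F$ except with probability $1/L$.

Thus $s$ is exposed at $H^2/16$ or more shapes of $F$, except with probability $O(1/H)$. The expected number of rounds that are not $H$-rich is therefore $O(U/H)$. There are at most $\lambda$ radii, so the sum in the claim has expectation $O(\lambda U)$. Markov's inequality completes the proof. \qed

\end{document}
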